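\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exas}[thm]{Examples}

\newcommand{\FO}{\mathit{FO}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\bet}{\mathtt{bet}}
\newcommand{\betfac}{\mathtt{betfac}}
\newcommand{\suc}{\mathtt{suc}}

\title{Two-variable logics with nested betweenness relations:\\
Membership, separation and covering at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
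Two-variable first-order logic on finite words can be strengthened by relations
which say that the factor between $x$ and $y$ belongs to a language that has
already been defined. Repeating this construction gives the navigational
hierarchy of Place and Zeitoun. Its second level is the logic $\FO^2[<,\bet]$ of
Krebs, Lodaya, Pandya and Straubing, and its union is all of $\FO[<]$. Membership
was known to be decidable up to level three, and separation and covering up to
level two.

We prove that all three problems are decidable at every level, over every finite
basis, and in elementary time when the level is fixed. We also show that a finite
basis cannot be replaced by an arbitrary basis with decidable covering.
\end{abstract}

\noindent\emph{Key words:} two-variable logic, algebraic automata theory,
separation, pointlike sets.

\section{Introduction}

Let $\FO^2[<]$ be the fragment of first-order logic on finite words in which only
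two variable names occur. Th\'erien and Wilke~\cite{TW} showed that it defines
the regular languages whose syntactic monoid lies in the variety $\DA$. The
fragment cannot speak about what happens between its two variables. Krebs,
Lodaya, Pandya and Straubing~\cite{KLPS} therefore added the relations `the
letter $a$ occurs between $x$ and $y$' and, more generally, `the factor $u$
occurs between $x$ and $y$'. Their main theorems identify the resulting logics
$\FO^2[<,\bet]$ and $\FO^2[<,\betfac]$ with the varieties $\mathbf{M}_e\DA$ and
$\mathbf{M}_e\DA*\mathbf{D}$. Definability in either logic is consequently
decidable.

Nothing obliges us to stop there. For a class $\cC$ of languages, let $\TL(\cC)$
be the class defined by two-variable sentences that may ask whether the factor
between $x$ and $y$ belongs to a given language of $\cC$. Iterating $\TL$ from a
\emph{basis} $\cC$ gives the \emph{navigational hierarchy}
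$\TL_1(\cC)\subseteq\TL_2(\cC)\subseteq\cdots$ of Place and Zeitoun~\cite{PZ25}.
For the bases $\ST=\{\emptyset,A^*\}$ and
$\DD=\{\emptyset,\{\varepsilon\},A^+,A^*\}$, the second levels are the two logics
of~\cite{KLPS}. On two or more letters both hierarchies are infinite, and each
exhausts $\FO[<]$.

How many nested uses of betweenness does a given language need? Place and Zeitoun
reduced membership in $\TL(\cC)$ to separation for $\cC$~\cite{PZ24}. They then
decided separation and covering for $\TL_2(\ST)$ and $\TL_2(\DD)$, and so obtained
membership at level three~\cite{PZ25}. To our knowledge these are the strongest
results to date. Here we decide all three problems at all levels, for every finite
basis. In particular, the least level of a first-order definable language can be
computed. Table~\ref{tab} compares our results with the earlier ones.

\begin{table}[t]
\centering
\begin{tabular}{llll}
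\toprule
Basis & Membership (earlier) & Covering (earlier) & Both (this paper)\\
\midrule
$\ST$, $\DD$ & levels $\le3$ \cite{PZ25} & levels $\le2$ \cite{PZ25} & all levels\\
arbitrary finite & level $1$ \cite{PZ24} & level $0$ & all levels\\
$\MOD^+$ & levels $\le2$ \cite{PZ25} & level $1$ \cite{PRW} & all levels\\
\bottomrule
\end{tabular}
\caption{Levels known to be decidable. Covering includes separation.}\label{tab}
\end{table}

The obstacle to an induction on levels is that an algorithm for one level does not
return enough information to treat the next. We compute more: a finite
\emph{summary} of $A^*$, which records at the same time how words can be
indistinguishable at each of the levels $1,\dots,n$. A summary is a finite set with
a chain of equivalence relations. We allow alphabets to carry such chains too. A
summary of the blocks of a factorization can then serve as a new alphabet, and this
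is what makes the induction close.

Section~\ref{sec:games} defines the logics, states the main theorem and develops
the games that we use. Section~\ref{sec:summ} introduces summaries and reduces the
theorem to three propositions, which are proved in Sections~\ref{sec:triv},
\ref{sec:succ} and~\ref{sec:fac}. Section~\ref{sec:inf} concerns infinite bases. We
extend the theorem to length counting with successor. We then refute its most
natural generalization, that $\TL$ preserves the decidability of covering.

Several ingredients come from earlier work. Simulating a logic on a word of blocks,
and splitting one move of a game into several, are techniques of~\cite{KLPS}. The
covering algorithm of~\cite{PZ25} also calls on an algorithm for $\FO^2[<,\suc]$.
Section~\ref{sec:triv} follows the pattern of the separation algorithm for
$\FO^2[<]$ in~\cite{PvRZ}. Section~\ref{sec:succ} is a many-level form of the delay
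theorems of~\cite{Str,Ste,PZ20}, and its selection of sites adapts Krieger's marker
construction~\cite{Kri}. For the dot-depth hierarchy, which also stratifies
$\FO[<]$, membership is known up to level three~\cite{PZ26}; we prove nothing new
about it.

\section{Nested two-variable logics and games}\label{sec:games}

\subsection{The hierarchy}

A word $w$ has positions $0,\dots,|w|+1$, of which the first and the last carry a
left and a right endmarker. We write $w(x,y)$ for the factor strictly between $x$
and $y$, and use square brackets to include an endpoint. A \emph{prevariety} is a
Boolean algebra of regular languages in $A^*$ that is closed under quotients. A
finite prevariety consists of the languages recognized by one morphism
$\eta:A^*\to N$ onto a finite monoid, and we identify it with $\eta$.

For a language $L$, the relation $\langle L\rangle(x,y)$ means that $x<y$ and
$w(x,y)\in L$. The class $\TL(\cC)$ consists of the languages defined by
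two-variable sentences that use $<$, predicates for the letters and endmarkers, and
the relations $\langle L\rangle$ with $L\in\cC$. This agrees with the definition by
temporal logic in~\cite{PZ25}; see~\cite{PZ23}. Put $\TL_0(\cC)=\cC$ and
$\TL_{n+1}(\cC)=\TL(\TL_n(\cC))$.

\begin{exas}
The basis $\ST$ is given by the trivial morphism, and $\TL_1(\ST)=\FO^2[<]$. The
relation `$a$ occurs between $x$ and $y$' is $\langle A^*aA^*\rangle(x,y)$, and is
available at level two. The basis $\DD$ is given by the morphism $\sigma$ that
records whether a word is empty. As $\langle\{\varepsilon\}\rangle$ is the successor
relation, $\TL_1(\DD)=\FO^2[<,\suc]$.
\end{exas}

Languages $L_0,\dots,L_r$ are \emph{coverable} in a Boolean algebra if $A^*$ is a
finite union of members of the algebra, each disjoint from some $L_j$. For $r=1$
this says that $L_0$ can be separated from $L_1$. If in addition $L_1$ is the
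complement of $L_0$, it says that $L_0$ belongs to the algebra. Our main result is
the following.

\begin{thm}\label{thm:main}
There is an algorithm which, given $n$, a morphism $\eta$ onto a finite monoid and
regular languages $L_0,\dots,L_r$, decides whether these languages are coverable in
$\TL_n(\eta)$. For fixed $n$ it runs in elementary time. In particular, membership
and separation are decidable at every level of the navigational hierarchy over any
finite basis.
\end{thm}

\subsection{Graded alphabets and their games}

A \emph{graded set of height $n$} is a finite set with equivalence relations
$\sim_1,\dots,\sim_n$, each refining the one before. Think of $a\sim_ib$ as saying
that level $i$ cannot tell $a$ from $b$. A \emph{base} for a graded alphabet $A$ is
a morphism $\eta$ from $A^*$ to a finite monoid such that $a\sim_1b$ implies
$\eta(a)=\eta(b)$. An ordinary alphabet is graded by taking every $\sim_i$ to be
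equality. Each endmarker is equivalent only to itself.

Let $k\ge1$, and write $u\equiv_{0,k}v$ if $\eta(u)=\eta(v)$. For $1\le i\le n$, the
\emph{$(i,k)$-game} is played for $k$ rounds on two words with one pebble each. In
a round, Player~1 moves one pebble to a different position, and Player~2 moves the
other in the same direction. She must ensure that
\begin{itemize}
\item the pebbled letters are $\sim_i$-equivalent, initially and after each round;
\item the two factors jumped over in each round are $\equiv_{i-1,k}$-equivalent.
\end{itemize}
We write $(u,x)\equiv_{i,k}(v,y)$ if she wins from positions $x$ and $y$. We write
$u\equiv_{i,k}v$ if she wins both from the left endmarkers and from the right
endmarkers.

These are equivalence relations of finite index, and they become finer as $i$ or
$k$ grows. If $a\sim_ib$, then $a\equiv_{i,k}b$ as words. If
$(u,x)\equiv_{i,k}(v,y)$, then a move to an endmarker shows that the factors to the
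left of the pebbles are $\equiv_{i-1,k}$-equivalent, and likewise on the right.

The usual Ehrenfeucht--Fra\"{\i}ss\'e argument applies. A property of words or of
marked words is a union of $\equiv_{i,k}$-classes for some $k$ exactly when it is
definable at level $i$, where level $i$ tests letters only up to $\sim_i$. For an
ordinary alphabet these languages form $\TL_i(\eta)$. For the trivial base, level
one is $\FO^2[<]$ over the alphabet $\bar A=A/{\sim_1}$. We write $\bar w$ for the
projection of $w$ to $\bar A^*$.

\subsection{Three lemmas on strategies}

Let $i\ge1$, $u=u_1\cdots u_m$ and $v=v_1\cdots v_{m'}$, where factors may be
empty. The \emph{shadow game} is the $k$-round game on the indices of these
factors, with an endmarker index added at each end. Pebbled factors must be
$\equiv_{i,k}$-equivalent, endmarkers must be matched with endmarkers, and the
products of the jumped factors must be $\equiv_{i-1,k}$-equivalent.

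\begin{lem}[Concatenation]\label{lem:cat}
Each $\equiv_{i,k}$ is a congruence. Moreover, for $i\ge1$:
\begin{enumerate}
\item[(a)] If Player 2 wins the shadow game from both ends, then $u\equiv_{i,k}v$.
\item[(b)] If $p\equiv_{i,k}p'$, $s\equiv_{i,k}s'$ and $(u,x)\equiv_{i,k}(u',x')$,
where $x$ carries a letter, then $(pus,|p|+x)\equiv_{i,k}(p'u's',|p'|+x')$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $i$; the relation $\equiv_{0,k}$ is a congruence. With $r$
rounds left, Player~2 maintains a position from which she can play $r$ more rounds,
both in the shadow game and in the $(i,k)$-game on the two pebbled factors. She
answers a move inside the pebbled factor by the latter strategy.

Suppose a move leaves the factor, say to the right. The shadow game gives her the
destination factor. She chooses a position in it by treating the arrival as the
first move, from the left endmarkers, of a new game on the destination factors.
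Each jumped word consists of a suffix of the old factor, some whole factors, and a
prefix of the new factor. Corresponding pieces are $\equiv_{i-1,k}$-equivalent, so
the move is legal by induction. This proves (a). If the factors are equivalent one
by one, copying indices wins the shadow game. The same strategy then gives the
congruence property and (b).
\end{proof}

Suppose that in each word $w$ of some set, certain positions, including both
endmarkers, are designated as \emph{cuts}. Call the cuts \emph{visible} if there is
a $k_0$ such that
\begin{itemize}
\item the $\equiv_{1,k_0}$-class of $(w,x)$ determines whether $x$ is a cut;
\item the $\equiv_{1,k_0}$-classes of $(w,x)$ and $(w,y)$, together with
$\eta(w(x,y))$, determine whether there is a cut strictly between $x$ and $y$.
\end{itemize}

\begin{lem}[Restriction]\label{lem:res}
Let the cuts be visible, and let $x<y$ and $x'<y'$ be consecutive cuts of $w$ and
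$w'$ respectively. If $(w,y)\equiv_{i,k+k_0+1}(w',y')$, then
$w(x,y)\equiv_{i,k}w'(x',y')$.
\end{lem}

\begin{proof}
While $k_0$ rounds remain in reserve, a winning strategy matches cuts with cuts,
and answers a move that jumps no cut by a move that jumps no cut. So play inside
$[x,y]$ is answered inside $[x',y']$, with the cuts acting as endmarkers. One round
takes the pebbles from $y,y'$ to $x,x'$.
\end{proof}

Now let $A$ and $B$ be graded alphabets of height $n\ge1$ with bases $\eta$ and
$\zeta$, and let $\Lambda\subseteq A^*$. A \emph{transduction} assigns a word
$\out(w,x)\in B^*$ to each letter position $x$ of each $w\in\Lambda$. If $w=pus$, let
$\phi_{p,s}(u)$ be the concatenation of the outputs at the positions of $u$. Put
$\phi(w)=\phi_{\varepsilon,\varepsilon}(w)$. Fix $\ell\ge1$ and consider the
following conditions, in which $w,w',pus,p'u's'$ range over $\Lambda$.

\begin{description}
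\item[(Out)] For some $k$ and all $i\ge1$, $(w,x)\equiv_{i,k}(w',x')$ implies
$\out(w,x)\equiv_{i,\ell}\out(w',x')$.
\item[(Div)] For some $k$ and $D$, every interval $x<y$ of every $w$ has a
subdivision $x=x_0<\dots<x_j=y$, with $j\le D$, that has the following property.
If $x'_0<\dots<x'_j$ are positions of $w'$ and
\[(w,x_t)\equiv_{1,k}(w',x'_t),\qquad
\eta(w(x_{t-1},x_t))=\eta(w'(x'_{t-1},x'_t))\]
for all $t$, then the total outputs on $(x,y)$ and on $(x'_0,x'_j)$ have the same
image under $\zeta$.
\item[(G$_i$)] For some $k$, if $p\equiv_{i,k}p'$, $u\equiv_{i,k}u'$ and
$s\equiv_{i,k}s'$, then $\phi_{p,s}(u)\equiv_{i,\ell}\phi_{p',s'}(u')$.
\end{description}
Note that (Div) is automatic when $\zeta$ is trivial.

\begin{lem}[Transduction]\label{lem:tr}
Assume \textup{(Out)}, and either \textup{(Div)} or \textup{(G$_1$)}. Then
\textup{(G$_i$)} holds for $1\le i\le n$. In particular, for some $k$ and all
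$i\ge1$, $w\equiv_{i,k}w'$ implies $\phi(w)\equiv_{i,\ell}\phi(w')$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:cat}(a), with $\ell$ rounds, to the factorizations of
$\phi_{p,s}(u)$ and $\phi_{p',s'}(u')$ into individual outputs. The indices of the
shadow game are the positions of $u$ and $u'$.

First we derive (G$_1$) from (Div). Let $k$ serve for (Out) and (Div), and assume
the hypotheses of (G$_1$) with $k+D\ell+1$ in place of $k$. Player~2 replaces each
shadow move by the at most $D$ moves of its subdivision, and answers these by her
strategy on $u,u'$. Matched positions remain $\equiv_{1,k}$-equivalent in the whole
words. For letters of $u,u'$ this is Lemma~\ref{lem:cat}(b). The left endmarkers of
$u,u'$ stand for the last letters of $p,p'$, or for the true endmarkers if $p,p'$
are empty. The same lemma applies to these letters, because in the game on $p,p'$ a
move to the last letter must be answered on the last letter. The right endmarkers
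are treated symmetrically. Now (Out) and (Div) show that her shadow moves are legal.

Next let $i\ge2$, and let $k$ serve for (Out) and (G$_{i-1}$). Assume the hypotheses
of (G$_i$) with $k+\ell$ in place of $k$. Player~2 simply follows her strategy on
$u,u'$. The pebbled outputs are equivalent by Lemma~\ref{lem:cat}(b) and (Out). A
move divides each of $u,u'$ into three factors, the middle one being jumped, and
corresponding factors are $\equiv_{i-1,k}$-equivalent. Absorb the outer factors into
the contexts. Then (G$_{i-1}$) says that the jumped outputs are
$\equiv_{i-1,\ell}$-equivalent.
\end{proof}

\section{Finite summaries}\label{sec:summ}

\subsection{Background on finite semigroups}

See~\cite{Pin} for the basic notions. We use three results about $\DA$.

\begin{description}
\item[(F1)] A regular language is definable in $\FO^2[<]$ if and only if its
syntactic monoid is in $\DA$. It is then a finite union of languages
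$A_0^*a_1A_1^*\cdots a_jA_j^*$, with $a_t$ letters and $A_t$ sets of
letters~\cite{Sch,TW}.
\item[(F2)] If $S$ is the syntactic semigroup of a language definable in
$\FO^2[<,\suc]$, then $eSe\in\DA$ for every idempotent $e$~\cite{TW}. The semigroups
with this property are aperiodic and form a variety.
\item[(F3)] The variety $\DA$ is local: a finite category whose local monoids are in
$\DA$ divides a monoid in $\DA$~\cite{Alm}.
\end{description}

We need (F3) in the following form, which also uses (F1). Let $S$ be as in (F2). A
\emph{path} is a nonempty word $(e_0,s_1,e_1)(e_1,s_2,e_2)\cdots(e_{m-1},s_m,e_m)$ in
which the $e_j$ are idempotents and $s_j\in e_{j-1}Se_j$. Then two paths that satisfy
the same $\FO^2[<]$ sentences, up to a depth depending only on $S$, have the same
product $s_1\cdots s_m$.

We also use a consequence of Ramsey's theorem. For a finite monoid $R$ there is a
$d$, elementary in $|R|$, such that every sequence of $d$ elements has a nonempty
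block of consecutive terms with idempotent product. We call $d$ a \emph{Ramsey
bound} for $R$.

\subsection{Spaces}

A \emph{space} of height $n$ is a set $X$ with a labelling by elements of a finite
set, and with equivalence relations $\equiv_{i,k}$ ($1\le i\le n$, $k\ge1$) that
become finer as $i$ or $k$ grows. The main example is $A^*$, for a graded alphabet
with a base, labelled by a morphism $\alpha:A^*\to M$ into a finite monoid. A
labelled graded set is a space in which $\equiv_{i,k}$ is $\sim_i$ for every $k$.

Write $X\preceq Y$ if for every $\ell$ there are a $k$ and a label-preserving map
$f:X\to Y$ such that
\[x\equiv_{i,k}x'\ \Longrightarrow\ f(x)\equiv_{i,\ell}f(x')\qquad(1\le i\le n).\]
The map may depend on $\ell$, but not on $i$. This relation is transitive. Write
$X\approx Y$ if it holds in both directions. A \emph{summary} of $X$ is a labelled
graded set $W$ with $X\approx W$. Our algorithms compute summaries; they never need
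to compute the maps $f$.

The following operations plainly respect $\preceq$: products, with componentwise
relations and pairs of labels; disjoint unions, in which different summands are
inequivalent; restriction to a set of labels; and applying a function to the labels.
So summaries can be computed through all of them. By enlarging $\alpha$, we can also
restrict $A^*$ to any regular language. Finally, suppose that some function of the
label is constant on $\equiv_{1,k}$-classes for some $k$. Then $X$ is
$\approx$-equivalent to the disjoint union of the level sets of this function, and
the function is constant on the $\sim_1$-classes of any summary.

When the labels lie in a monoid $M$, we label a product by the product of the
labels, unless we say otherwise.

\begin{lem}\label{lem:R}
Fix $n$. Every labelled graded set of height $n$ can be effectively replaced by an
$\approx$-equivalent one whose size is elementary in the number of labels. For a
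finite monoid $M$, the $\approx$-classes of $M$-labelled graded sets form a finite
computable monoid $R$ under product.
\end{lem}

\begin{proof}
Let $\tau_{n+1}(x)$ be the label of $x$, and put
$\tau_i(x)=\{\tau_{i+1}(y):y\sim_ix\}$ for $1\le i\le n$. Suppose that $\tau_1$ takes
the same set of values on $F$ and on $G$. Send each $\sim_1$-class of $F$ to a class
of $G$ with the same $\tau_1$. Send each $\sim_2$-class inside it to a
$\sim_2$-class inside the image with the same $\tau_2$, and continue down to
elements. This shows $F\preceq G$, and by symmetry $F\approx G$. So at each stage it
suffices to keep one subclass for each value. Between finite sets, $\preceq$ is
decided by trying all maps.
\end{proof}

If $F$ is idempotent in $R$, then for each $q\ge1$ there is a map $F\to F^q$ that
preserves labels and all the relations $\sim_i$. We call it a \emph{pumping map}.

\subsection{Proof of the main theorem}

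We will prove a stronger statement.

\begin{thm}\label{thm:summ}
Given a graded alphabet $A$ of height $n$, a base $\eta$ and a morphism
$\alpha:A^*\to M$ into a finite monoid, one can compute a summary of $A^*$. For fixed
$n$ this takes elementary time.
\end{thm}

The induction has three steps. In each, $n\ge1$, and the hypothesis and the
conclusion concern all graded alphabets and all $\alpha$.

\begin{prop}\label{prop:triv}
If summaries are computable in height $n-1$ for all bases, then they are computable
in height $n$ for the trivial base.
\end{prop}

\begin{prop}\label{prop:succ}
If summaries are computable in height $n$ for the trivial base, then they are
computable in height $n$ for the base $\sigma$.
\end{prop}

\begin{prop}\label{prop:fac}
If summaries are computable in height $n$ for the trivial base and for $\sigma$, then
they are computable in height $n$ for all bases.
\end{prop}

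We take these for granted until the next section.

\begin{proof}[Proof of Theorem~\ref{thm:summ}]
In height $0$, the set $\alpha(A^*)$ is a summary. The three propositions give the
inductive step.

For the time bound, shrink every summary by Lemma~\ref{lem:R} as soon as it is
computed. The proofs of Propositions~\ref{prop:triv} and~\ref{prop:fac} contain inner
inductions, on subalphabets and on $\cJ$-classes. The label set stays fixed during
these inductions, so the sizes of the summaries do not accumulate. Each of the three
reductions thus makes elementarily many calls to earlier procedures, on inputs of
elementary size. The reductions are nested $3n$ deep.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=0$ is immediate, so let $n\ge1$. Grade $A$ by equality, and let $\alpha$
recognize all the $L_j$. Call a set $P$ of labels \emph{pointlike} in a space if, for
every $k$, some $\equiv_{n,k}$-class contains elements with all the labels in $P$. If
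$X\preceq Y$, then the pointlike sets of $X$ are pointlike in $Y$.

The languages fail to be coverable exactly when, for every $k$, some
$\equiv_{n,k}$-class meets them all. Since $M$ is finite and the relations become
finer with $k$, this happens exactly when some pointlike set meets every
$\alpha(L_j)$. Equivalently, some $\sim_n$-class of a summary has a label in every
$\alpha(L_j)$. This can be checked.
\end{proof}

\section{The trivial base}\label{sec:triv}

We prove Proposition~\ref{prop:triv} by induction on $|\bar A|$. The empty alphabet
is trivial. Let $\cont(w)\subseteq\bar A$ be the set of letters of $\bar w$, and call
$w$ \emph{full} if $\cont(w)=\bar A$.

We recall a standard property of $\FO^2[<]$. If each of $p$ and $s$ is a product of
at least $\ell$ full words, then
\begin{equation}\label{eq:mid}
pus\equiv_{1,\ell}pvs\qquad\text{for all }u,v.
\end{equation}
Indeed, with $r$ rounds left, Player~2 can keep the pebbles either at the same place
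in $p$ or in $s$, or both after the first $r$ full factors and before the last $r$.

\subsection{Forgetting the first level}

Let $Y$ be the space $A^*$ with its relations $\equiv_{i,k}$ for $i\ge2$, but with
the universal relation at level one.

\begin{lem}\label{lem:Y}
A summary of $Y$ is computable.
\end{lem}

\begin{proof}
For $n=1$, take $\alpha(A^*)$ as a single class. Otherwise let $A'$ be $A$ graded by
$\sim_2,\dots,\sim_n$. It has height $n-1$, and $\cont$ is a base for it. Let $Y'$ be
the resulting space, with a universal first level inserted. By hypothesis $Y'$ has a
computable summary. We show that the identity map gives $Y\approx Y'$.

Since $\equiv_{1,k}$ determines $\cont$, induction on the level gives $Y\preceq Y'$.
Conversely, fix $\ell$ and let $\zeta$ be the quotient morphism of $\equiv_{1,\ell}$.
Over the base $\zeta$, the relation $\equiv_{i-1,\ell}$ of $A'$ is precisely the
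original $\equiv_{i,\ell}$. Consider the identity transduction on $A'$, from the base
$\cont$ to the base $\zeta$. It satisfies (Out). By (F1), each $\zeta$-class is the
inverse image of a finite union of languages $A_0^*a_1A_1^*\cdots a_jA_j^*$ over
$\bar A$. Subdivide a factor at the letters $a_1,\dots,a_j$ of one such language
containing its projection. The projection of any factor with a matching subdivision
lies in the same language. So (Div) holds, and Lemma~\ref{lem:tr} gives
$Y'\preceq Y$.
\end{proof}

\subsection{Restoring the first level}

Let $U$ be the space of words that are not full, labelled by $\alpha$ and $\cont$.
The game on two words does not depend on the ambient alphabet. So the induction
hypothesis gives a summary for the words of each proper content, and hence for $U$.
We obtain summaries $P_0,Q_0$ of
\[P=\{(u,a)\in U\times A: ua\text{ is full}\},\qquad
Q=\{(a,u)\in A\times U: au\text{ is full}\},\]
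labelled by $\alpha(ua)$ and $\alpha(au)$. Let $d$ be a Ramsey bound for the monoid
$R$ of Lemma~\ref{lem:R}, and form the disjoint union
\[Z=\bigsqcup_{j<2d}(P^j\times U)\ \sqcup\ (P^d\times Y\times Q^d),\]
labelled by the product of the $\alpha$-labels. It has a computable summary, so it
remains to prove $A^*\approx Z$.

\emph{Proof that $A^*\preceq Z$.} Repeatedly remove the shortest full prefix of $w$.
If this can be done only $j<2d$ times, we obtain an element of $P^j\times U$.
Otherwise remove $d$ shortest full prefixes and $d$ shortest full suffixes. These do
not overlap, and we obtain an element of $P^d\times Y\times Q^d$.

Take as cuts the last letters of the removed prefixes and the first letters of the
removed suffixes. Each is definable in $\FO^2[<]$ over $\bar A$. For instance, the
next cut from the left is the first position by which every letter of $\bar A$ has
occurred since the previous cut. There are boundedly many cuts. So for some $k_0$,
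the $\equiv_{1,k_0}$-class of $(w,x)$ determines the summand, and the position of $x$
relative to each cut. In particular the cuts are visible.

Let $w\equiv_{i,\ell+k_0+2}w'$. A move to a cut must be answered on the corresponding
cut. The letters there are $\sim_i$-equivalent, and by Lemma~\ref{lem:res} the factors
between corresponding cuts are $\equiv_{i,\ell}$-equivalent.

\emph{Proof that $Z\preceq A^*$.} We may treat the summands separately. On
$P^j\times U$ we concatenate and use Lemma~\ref{lem:cat}. In the last summand, replace
$P,Q$ by $P_0,Q_0$, and fix $\ell$.

A $\sim_1$-class of $P_0^d$ is a product $F_1\times\dots\times F_d$ of
$\sim_1$-classes of $P_0$. Choose a block of consecutive terms whose product $F$ is
idempotent in $R$, and apply a pumping map $F\to F^\ell$ to these coordinates. Then
map each coordinate to $P$, using $P_0\preceq P$ at precision $\ell$, and concatenate.
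This defines a label-preserving map $f:P_0^d\to A^*$ that sends $\sim_i$ into
$\equiv_{i,\ell}$ for every $i$. Each of its values is a product of at least $\ell$
full words. Define $f':Q_0^d\to A^*$ in the same way, and map $(p,y,s)$ to
$f(p)\,y\,f'(s)$. This map has the required property at levels $i\ge2$ by
Lemma~\ref{lem:cat}, and at level one by the same lemma and~\eqref{eq:mid}. \qed

\section{Adding the successor}\label{sec:succ}

We now prove Proposition~\ref{prop:succ}. For $z\in\bar A^*$, let $F_z$ be the set of
words that project to $z$, labelled by $\alpha$ and graded letter by letter. Since
$F_{zz'}=F_z\times F_{z'}$, the map $z\mapsto F_z$ induces a morphism
$\rho:\bar A^*\to R$.

We want to pump factors whose image under $\rho$ is idempotent. A pumping map may
rewrite the letters of its argument, so the pumped factors must be disjoint. They must
also be chosen by a local rule.

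\subsection{Choosing the sites}

Let $d$ be a Ramsey bound for $R$, and let $\omega\ge1$ be such that all $\omega$-th
powers in $R$ are idempotent. Put $H=2\,d!\,\omega$. A \emph{root} is a primitive word
of length at most $d$ that is lexicographically least among its conjugates. For a root
$u$, put $z_u=u^{H/|u|}$; then $\rho(z_u)$ is idempotent.

We use the Fine--Wilf theorem: a word of length at least $p+q$ with periods $p$ and
$q$ has period $\gcd(p,q)$. It implies that if occurrences of powers of two roots
overlap in at least $2d$ letters, then the roots are equal, and the starting positions
differ by a multiple of their length.

\begin{lem}\label{lem:sites}
There is a computable rule that selects disjoint factors, called \emph{sites}, in
every word over $\bar A$. Writing the word as $g_0z_1g_1\cdots z_mg_m$, with sites
$z_j$ and \emph{gaps} $g_j$, we have:
\begin{enumerate}
\item[(a)] $1\le|z_j|\le H$, and $\rho(z_j)$ is idempotent.
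\item[(b)] Whether a site begins at $x$, and which one, depends only on the letters and
endmarkers within a computable distance of $x$.
\item[(c)] If $|g_j|\ge3H$, then $j\ge1$, and for some root $u$ we have $z_j=z_u$ and
$g_j$ is a prefix of $uuu\cdots$.
\end{enumerate}
\end{lem}

\begin{proof}
First, for each root $u$, select the first half of each occurrence of $z_u^2$ that is
not immediately preceded by $u$. These sites are disjoint. Otherwise two such
occurrences would overlap in more than $H\ge2d$ letters. They would have the same root,
and the later one would be preceded by it.

Next list the words $v_1,v_2,\dots$ of length $3H$ that have no period at most $d$. In
each, fix a nonempty factor within the first $d$ letters whose image under $\rho$ is
idempotent. At stage $t$, select this factor in every occurrence of $v_t$ whose first
$d$ letters meet no site selected before stage $t$. Two occurrences of $v_t$ start more
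than $d$ positions apart, so the sites remain disjoint. Property (a) is clear, and (b)
holds because the number of stages is bounded.

Let $g$ be a gap of length at least $3H$. Each of its factors of length $3H$ has a
period at most $d$, since it would otherwise contain a site. By Fine--Wilf, consecutive
factors have the same least period. Hence $g$ has a period at most $d$, and contains
$z_u^2$ for some root $u$. Extend this occurrence to the left by as many copies of $u$
as possible. At the position reached, a site $z=z_u$ of the first kind begins. It lies
to the left of $g$, and the stretch from $z$ to the end of $g$ is a prefix of
$uuu\cdots$.

No site lies between $z$ and $g$. For a site of the first kind, the defining occurrence
of length $2H$ would lie in this stretch, and so would be a power of $u$ preceded by
$u$. For a site of the second kind, the occurrence of $v_t$ would start after $z$ and
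before $g$. It would then lie in the stretch, and have period $|u|$. So $z$ immediately
precedes $g$, which proves (c).
\end{proof}

\subsection{Words of windows}

Choose $K$ so large that the letters within distance $K$ of a position determine all
the sites within distance $4H$ of it. The \emph{window} at a letter position of
$w\in A^*$ is the factor of radius $K$ centred there, padded with blanks beyond the ends
of $w$. Let $B$ be the alphabet of windows, graded letter by letter, with the trivial
base. Label each window by the $\alpha$-image of its centre. The sequences of windows of
the words of $A^*$ form a regular language $\Lambda\subseteq B^*$. By hypothesis
$\Lambda$ has a computable summary. We show that $A^*\approx\Lambda$, where $A$ has the
base $\sigma$.

Over $\sigma$, a move to an adjacent position must be answered by such a move. So the
$\equiv_{i,K}$-class of $(w,x)$ determines the window at $x$ up to $\sim_i$. The
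transduction that outputs windows therefore satisfies (Out), and Lemma~\ref{lem:tr}
gives $A^*\preceq\Lambda$.

For the converse, fix $\ell$. The relation $\equiv_{1,\ell}$ on $A^+$ depends only on
projections, and defines a morphism $\theta:\bar A^+\to S$ onto a finite semigroup. We
adjoin an identity as the image of the empty word. By (F2), all the monoids $eSe$ with
$e\in S$ idempotent are in $\DA$, and there is a $q\ge1$ with $s^q=s^{q+1}$ for all
$s\in S$.

For each possible site $z$, fix a pumping map $f_z:F_z\to F_{z^q}$. Define a morphism
$h:B^*\to A^*$ on windows as follows.
\begin{itemize}
\item If the centre lies in a gap, output its letter.
\item If the centre begins a site $z$, occupied by the word $t\in F_z$, output $f_z(t)$.
\item At the other positions of a site, output $\varepsilon$.
\end{itemize}
On $\Lambda$ this preserves labels. Windows that are $\sim_i$-equivalent have outputs
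that are $\sim_i$-equivalent letter by letter, so (Out) holds. By Lemma~\ref{lem:tr},
the proof will be complete once we have (G$_1$). This follows from the next lemma, in
which the \emph{type} of a word is the set of $\FO^2[<]$ sentences, up to a given depth,
that it satisfies.

\begin{lem}
If $v$ is a factor of a word of $\Lambda$, then $\theta(\overline{h(v)})$ is determined
by the type of $\bar v$, at a depth independent of $v$.
\end{lem}

\begin{proof}
Write $v=v_0b_1v_1\cdots b_mv_m$, where the $b_j$ are the windows that begin sites. Then
\[\overline{h(v)}=g_0z_1^qg_1\cdots z_m^qg_m,\]
where $g_1,\dots,g_{m-1}$ are whole gaps and $g_0,g_m$ are factors of gaps. By
relativization, the type of $\bar v$ at a sufficiently large depth determines whether
$m=0$. It also determines $\bar b_1$, and the types of $\bar v_0$, $\bar v_m$ and
$\bar b_2\cdots\bar b_m$ at any prescribed depth.

The words $g_0,g_m$ come from $\bar v_0,\bar v_m$ by erasing and renaming letters, so
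their types are determined too. Each is shorter than $3H$ or has a period at most $d$.
By aperiodicity, the $\theta$-image of such a word is determined by its length up to a
fixed threshold, together with a prefix and a suffix of fixed length. These data are
expressible in $\FO^2[<]$. Hence $\theta(g_0)$ and $\theta(g_m)$ are determined.

Put $e_j=\theta(z_j^q)$, an idempotent. We claim that for $1\le j<m$, the triple
\[\bigl(e_j,\ e_j\theta(g_j)e_{j+1},\ e_{j+1}\bigr)\]
is a function of $\bar b_{j+1}$. If $|g_j|<3H$, this window shows $z_j$, $g_j$ and
$z_{j+1}$. Otherwise $z_j=z_u$ and $g_j=u^tu'$, with $u'$ a proper prefix of the root
$u$. The last $3H$ letters of $g_j$ determine $u$ and $u'$. Moreover $e_j=\theta(u)^q$,
so $e_j\theta(g_j)=e_j\theta(u')$. This proves the claim.

For $m\ge2$, these triples form a path that is a letter-by-letter image of
$\bar b_2\cdots\bar b_m$. By (F3), its product $e_1\theta(g_1)e_2\cdots\theta(g_{m-1})e_m$
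is determined. For $m=1$ we need only $e_1$, which is given by $\bar b_1$. Multiplying by
$\theta(g_0)$ and $\theta(g_m)$ finishes the proof.
\end{proof}

\section{Factorizations over a finite base}\label{sec:fac}

It remains to prove Proposition~\ref{prop:fac}. Let $\eta:A^*\to N$ be the base.
Replacing $\alpha$ by $\alpha\times\eta$, we may assume that labels determine
$\eta$-values. For a $\cJ$-class $J$ of $N$, put $X_J=\eta^{-1}(J)$. Since
$\equiv_{1,1}$ determines $\eta$, the space $A^*$ is equivalent to the disjoint union of
the $X_J$. We compute their summaries by induction, going down the $\cJ$-order.

\subsection{The group of units}

Suppose that $J$ is the group of units. Every factor of a word of $X_J$ then has an
invertible image. Give $N\times A$ the trivial base, grade it by equality on $N$ and by
$\sim_i$ on $A$, and take labels from $A$. Replace the letter $a$ at position $x$ of
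$w\in X_J$ by $(\eta(w(0,x]),a)$. The resulting words form a regular language $\Lambda$,
which has a computable summary.

This transduction satisfies (Out), so $X_J\preceq\Lambda$. The projection back to $X_J$
also satisfies (Out). It satisfies (Div) without any subdivision, because
\[\eta(w(x,y))=\eta(w(0,x])^{-1}\,\eta(w(0,y)).\]
The two values on the right can be read from the new letters at $x$ and $y$. At the left
endmarker the value is $1$, and for the right endmarker we read the last letter, if there
is one. Thus $X_J\approx\Lambda$.

\subsection{Cuts and blocks}

Now let $J$ be any other $\cJ$-class. Call a word, or its image, \emph{high} if this image
is strictly $\cJ$-above $J$. The empty word is high, and factors of high words are high.
Every factor of a word of $X_J$ is high or has its image in $J$. By induction, the space
$U$ of high words has a computable summary.

A \emph{minimal factor} of $w\in X_J$ is an occurrence of a factor whose image is in $J$
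and whose proper factors are all high. The cuts of $w$ are the endmarkers and the last
positions of the minimal factors. They give a factorization
\[w=(u_1a_1)\cdots(u_ma_m)\,u_{m+1},\qquad m\ge1,\]
where the letters $a_j$ are at the cuts. We call the factors $u_ja_j$ \emph{blocks}. Put
$D=|N|+1$.

\begin{lem}\label{lem:cuts}
The cuts are visible, every $u_j$ is high, and the product of any $D$ consecutive blocks
has its image in $J$.
\end{lem}

\begin{proof}
A letter position $x$ is a cut if and only if, for some $z\le x$, the image of $w[z,x]$ is
in $J$ while $w(z,x]$ and $w[z,x)$ are high. This is expressible at level one.

For $x\le|w|$, let $w(z,x]$ be the longest high suffix of $w(0,x]$, and let $s(x)$ be its
image. The value $s(x)$ is also definable at level one: $z$ is characterized by saying
that $w(z,x]$ is high, and that either $z=0$ or $w[z,x]$ is not high. We claim that there
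is no cut strictly between $x$ and $y$ if and only if $s(x)\eta(w(x,y))$ is high.

If $w(z,y)$ is not high, it contains a minimal factor, and this must end after $x$.
Conversely, a minimal factor ending strictly between $x$ and $y$ must start after $z$, as
otherwise it would properly contain $w[z,x]$, which is not high. So it lies in $w(z,y)$,
which is therefore not high. The claim gives visibility, and shows that each $u_j$ is high.

Finally, suppose that a product $v$ of $D$ consecutive blocks is high. The minimal factors
ending at its $D$ cuts all start before $v$. Write them as $r_tv_t$, where $v_t$ is a
prefix of $v$. Two of them satisfy $\eta(r_t)=\eta(r_{t'})$, with $v_t$ shorter than
$v_{t'}$. Then $r_{t'}v_t$ has its image in $J$ and is a proper factor of $r_{t'}v_{t'}$.
This contradicts minimality.
\end{proof}

\subsection{A summary as an alphabet}

Let $W$ be a summary of $U\times A$, where $(u,a)$ is labelled by $\alpha(ua)$. Each
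$b\in W$ has a value $\eta(b)$, read from its label, and this value is constant on
$\sim_1$-classes. Let $B=N\times W$, graded by equality on $N$ and by $\sim_i$ on $W$, with
labels taken from $W$. We give $B$ the base $\sigma$.

Let $\Lambda\subseteq B^+$ be the regular language of words $(p_1,b_1)\cdots(p_m,b_m)$ such
that
\begin{itemize}
\item $p_j=\eta(b_1)\cdots\eta(b_j)$ for all $j$, and $p_m\in J$;
\item the product of any $D$ consecutive values $\eta(b_j)$ is in $J$.
\end{itemize}
By hypothesis $\Lambda$ has a computable summary. Hence so does
\[Z=\{(v,u)\in\Lambda\times U:\eta(v)\eta(u)\in J\},\]
where $\eta(v)=p_m$. We finish by proving $X_J\approx Z$.

\emph{Proof that $X_J\preceq Z$.} Choose a label-preserving map $f:U\times A\to W$ that,
for some $k$, sends $\equiv_{i,k}$ into $\sim_i$ for every $i$. At the cut $x$ carrying
$a_j$, output the letter $(\eta(w(0,x]),f(u_j,a_j))$. Elsewhere output $\varepsilon$. By
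Lemma~\ref{lem:cuts}, $\phi(w)\in\Lambda$.

Condition (Out) follows from Lemma~\ref{lem:res}. The output on an interval is empty
exactly when the interval contains no cut, so visibility gives (Div) without subdivision.
Now map $w$ to $(\phi(w),u_{m+1})$. This preserves labels. It has the required property in
the first coordinate by Lemma~\ref{lem:tr}, and in the second by Lemma~\ref{lem:res},
applied at the right endmarker.

\emph{Proof that $Z\preceq X_J$.} Fix $\ell$. Since $W\preceq U\times A$, there is a
label-preserving map $h:W\to A^*$ that sends $\sim_i$ into $\equiv_{i,\ell}$ for every $i$.
Consider the transduction on $\Lambda$ that outputs $h(b)$ at each letter $(p,b)$. It
satisfies (Out). We check (Div).

If at most $D$ letters lie between $x$ and $y$, subdivide at all of them. The base $\sigma$
detects adjacency, so a matching interval has the same sequence of values $\eta(b_j)$.

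Otherwise, subdivide at the first $D$ letters of the interval and at its last letter. Let
$t$ be the $\eta$-image of the output on the interval, and let $g\in J$ be the product of
the first $D$ values. With $p_0=1$, we have
\[p_xt=p_{y-1},\qquad t\in gN.\]
A matching interval has the same $p_x$, $g$ and $p_{y-1}$, so it suffices to show that these
conditions determine $t$. Since $p_m\le_{\cJ}p_xg\le_{\cJ}g$, the element $p_xg$ lies in $J$.
In a finite monoid this implies that $p_xg$ is $\mathcal L$-equivalent to $g$. So $rp_xg=g$
for some $r$ depending only on $p_x$ and $g$. As $t\in gN$, we get
\[t=rp_xt=rp_{y-1}.\]

Thus (Div) holds. By Lemmas~\ref{lem:tr} and~\ref{lem:cat}, the label-preserving map
$(v,u)\mapsto\phi(v)u$ has the required property. This completes the proof of
Proposition~\ref{prop:fac}, and with it the proofs of Theorems~\ref{thm:summ}
and~\ref{thm:main}. \qed

\section{Infinite bases}\label{sec:inf}

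A sentence mentions only finitely many languages. So if $\cC$ is a directed union of finite
prevarieties $\eta$, then $\TL_n(\cC)$ is the union of the classes $\TL_n(\eta)$. The
question is whether we can compute an $\eta$ that suffices for a given input.

\subsection{Counting lengths}

Let $\mu_q(w)=(|w|\bmod q,\ \sigma(w))$. The basis $\MOD^+$ is the union of the $\mu_q$. The
following padding argument is a standard one for modular predicates; compare~\cite{PRW}.

\begin{thm}
Covering is decidable in $\TL_n(\MOD^+)$ for every $n\ge1$.
\end{thm}

\begin{proof}
Let $\alpha$ recognize the input languages, and compute $d\ge1$ with
$\alpha(A^d)=\alpha(A^{2d})$. For any $q\ge1$ there is a map $f:A^d\to A^{dq}$ that preserves
$\alpha$. Divide $w$ into blocks of length $d$ and a shorter remainder. At the last position
of a block $u$ output $f(u)$, and at its other positions output $\varepsilon$. Copy the
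remainder.

Consider this as a transduction from the base $\mu_d$ to the base $\mu_{dq}$. The output at a
position is definable at level one, so (Out) holds. For (Div), subdivide at the last $d$
letters of the interval, or at all its letters if there are fewer. Any $d$ consecutive
letters have nonempty total output. Earlier letters are outside the remainder, so their
outputs have length divisible by $dq$.

By Lemma~\ref{lem:tr}, every set that is pointlike over $\mu_d$ is pointlike over every
$\mu_{dq}$. Hence the input is coverable in $\TL_n(\MOD^+)$ if and only if it is coverable in
$\TL_n(\mu_d)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Decidable covering is not preserved}

Theorem~\ref{thm:main} suggests that $\TL(\cC)$ might have decidable covering whenever $\cC$
does. This is false.

\begin{thm}\label{thm:undec}
There is a prevariety $\cC$ over $\{a,b\}$ with decidable covering such that, for every
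$n\ge1$, separation is undecidable in $\TL_n(\cC)$.
\end{thm}

\begin{proof}
Let $p_1,p_2,\dots$ be a computable sequence of primes whose range is undecidable. Let $Z_t$
be the set of words that have a factor $ba^mb$ with $m<2^t$. Define a congruence as follows.
All the words of $Z_t$ form one class. Two words outside $Z_t$ are equivalent if
\begin{itemize}
\item their numbers of $b$'s agree both modulo $p_t$ and up to threshold $2$;
\item their numbers of initial $a$'s agree up to threshold $2^t$, and so do their numbers of
final $a$'s.
\end{itemize}
Let $\Theta_t$ be the quotient morphism of the intersection of the first $t$ of these
congruences. Let $\cC$ be the union of the finite prevarieties $\Theta_t$.

\emph{Covering is decidable in $\cC$.} Let $\alpha$ recognize $L_0,\dots,L_r$. Choose
$\omega\ge1$ with $\alpha(a)^\omega$ idempotent, and $t\ge1$ with $2^t\ge\omega$. We claim that
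the languages are coverable in $\cC$ only if they are coverable in $\Theta_t$, which is
decidable. Suppose that words $w_j\in L_j$ all have the same image under $\Theta_t$, and let
$t'>t$. Their numbers of $b$'s agree up to threshold $2$.

If they have at most one $b$, lengthen each maximal run of $a$'s of length at least $2^t$ by a
large multiple of $\omega$. If they have at least two, shorten each such run by a multiple of
$\omega$ to a length in $[2^t,2^{t+1})$. This preserves $\Theta_t$, and puts every word in $Z_s$
for all $s>t$. In both cases the new words still lie in the $L_j$, and they have the same image
under $\Theta_{t'}$. This proves the claim.

\emph{Separation is undecidable in $\TL_n(\cC)$.} For a prime $p$, put
\[E_p=\bigcup_{j\ge1}b\bigl((aa)^*b\bigr)^{pj},\qquad
O_p=\bigcup_{j\ge0}b\bigl(a(aa)^*b\bigr)^{pj+1}.\]
We show that these regular languages are separable if and only if $p$ occurs in the sequence.

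Suppose $p=p_t$. Consider the words that either have a factor $ba^mb$ with $m$ even and
$m<2^t$, or lie outside $Z_t$ and have a number of $b$'s congruent to $1$ modulo $p$. This
language is in $\TL_1(\cC)$, since each $\{a^m\}$ is in $\cC$. It contains $E_p$ and is disjoint
from $O_p$.

Suppose that $p$ does not occur. Fix $t$ and $k$, and work over the base $\Theta_t$. If
$\Theta_t(x^j)$ is eventually constant as $j$ grows, then so is the $\equiv_{n,k}$-class of $x^j$.
Indeed, the structure $x^j$ with its level-zero relations is first-order interpretable in a
linear order with $j$ elements, uniformly in $j$, by taking $|x|$ copies of each element. The
relations of the higher levels are first-order definable by relativization. A first-order
sentence cannot distinguish two sufficiently long finite linear orders.

Apply this first to $x=a$, and choose an even $m$ with $a^m\equiv_{n,k}a^{m+1}$. Apply it next to
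$x=(a^mb)^q$, where $q=p_1\cdots p_t$. Since $p$ does not divide $q$, there are arbitrarily large
$j,j'$ with $qj\equiv0$ and $qj'\equiv1$ modulo $p$. For large enough such $j,j'$,
\[b(a^mb)^{qj}\ \equiv_{n,k}\ b(a^mb)^{qj'}\ \equiv_{n,k}\ b(a^{m+1}b)^{qj'}.\]
The first word is in $E_p$ and the last is in $O_p$. As $t$ and $k$ were arbitrary, no language of
$\TL_n(\cC)$ separates them.
\end{proof}

The basis just constructed does not consist of group languages. Our results leave open whether all
levels are decidable over the infinite group bases considered in~\cite{PZ25}, such as length
counting without successor or the class of all group languages.

\end{document}
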